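\documentclass[reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\S{\mathcal S}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\Cas{\mathcal C}
\def\x{\mathbf x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\subjclass[2020]{35J93, 35B50, 35Q60, 53C50, 78A30}

\keywords{Born-Infeld equation, Point charges, Earnshaw's theorem, Maximal hypersurfaces in the Lorentz-Minkowski space, Minimum principle}

\title[Earnshaw's theorem for the Born-Infeld equation]{Earnshaw's theorem for the Born-Infeld equation with point charges}
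\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the energy of the electrostatic Born-Infeld problem
$$
-\mathrm{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\sum_{k=1}^n a_k\delta_{x_k}\quad\mbox{in }\R^N,\qquad \lim_{|x|\to\infty}u(x)=0,
$$
$N\ge3$, as a function of the positions $x_1,\dots,x_n$. We prove that it satisfies the minimum principle. Hence no finite system of Born-Infeld point charges has a stable equilibrium, either in free space or among electrodes held at fixed potentials. The number, signs, sizes and mutual distances of the charges are arbitrary, and light segments are allowed. The result is a collective one, since a single charge can be trapped when the others are held still. As an application we determine the infimum of the energy over all positions. The proof combines a differential inequality for the area of maximal hypersurfaces, which comes from the Casimir element of the Lorentz group, with an identity for holomorphic functions on the unit ball of $\C^N$.
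\end{abstract}

\maketitle

\section{Introduction}
In Maxwell's electrostatics, the interaction energy of point charges $a_1,\dots,a_n$ placed at $x_1,\dots,x_n$ is harmonic in each $x_k$. It follows that electric forces alone cannot keep charges in stable equilibrium. This is Earnshaw's theorem \cite{Earnshaw}; see \cite{AR} for its extension to conductors and dielectrics. It is the basic obstruction to a static classical model of matter.

Born and Infeld \cite{BI} changed the field equations in order to give point charges a finite energy. In units where the maximal field strength is one, their electric potential is governed by
\begin{equation}\label{P}
-\mathrm{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\sum_{k=1}^n a_k\delta_{x_k}\quad\mbox{in }\R^N,\qquad\lim_{|x|\to\infty}u(x)=0 .
\end{equation}
Geometrically, \eqref{P} describes a maximal hypersurface with isolated singularities in the Lorentz-Minkowski space $\R^{1+N}$, see \cite{BS,Ecker}. Throughout the paper $N\ge3$, and we put
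$$
\X:=\mathcal D^{1,2}(\R^N)\cap\{u\in C^{0,1}(\R^N):\|\nabla u\|_\infty\le1\},\quad
\S(u):=\int_{\R^N}\!\big(1-\sqrt{1-|\nabla u|^2}\big)dx .
$$
The {\it energy} of the configuration $\x=(x_1,\dots,x_n)$ is
\begin{equation}\label{energy}
\E(\x):=\sup_{u\in\X}\left[\sum_{k=1}^na_ku(x_k)-\S(u)\right].
\end{equation}
The supremum is attained at exactly one function \cite{BDP}. Whenever this function is a weak solution of \eqref{P}, testing the equation with $u$ shows that $\E$ is the field energy $\int_{\R^N}((1-|\nabla u|^2)^{-1/2}-1)dx$. The force on the $k$-th charge is $-\nabla_{x_k}\E$, where this gradient exists.

Most of the mathematical work on \eqref{P} keeps the charges fixed and asks whether the extremal of \eqref{energy} solves the equation. The obstacle is that its graph may contain light segments. After the papers of Kiessling \cite{Kiessling} and of Bonheure, d'Avenia and Pomponio \cite{BDP}, Bonheure, Colasuonno and F\"oldes \cite{BCF} found an explicit separation condition that rules them out, and described the singularities at the $x_k$'s. For later developments, including rough charge densities, we refer to \cite{BIMM,CWZ,DM}.

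Much less is known about the way the charges act on each other. Gibbons \cite{Gibbons} pointed out the hidden Lorentz symmetry of the problem, and used symmetry to find the sign of the force between two charges of equal magnitude. Milgrom \cite{Milgrom} studied a class of nonlinear theories that includes \eqref{P}. By means of limiting regimes and special cases, he found that Earnshaw's theorem breaks down: a charge of finite size may be suspended by other charges, held fixed. In particular, the classical proof cannot be adapted. This leaves a basic question, to our knowledge open: {\it can the nonlinearity bind point charges into a stable static cluster?} In this paper we show that it cannot.

We also allow for electrodes. These are $m\ge0$ disjoint nonempty compact sets $\Gamma_1,\dots,\Gamma_m\subset\R^N$, held at constant potentials $\varphi_1,\dots,\varphi_m$, with
$$
|\varphi_l-\varphi_{l'}|<\dist(\Gamma_l,\Gamma_{l'})\quad\mbox{for }l\ne l'.
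$$
In their presence, the supremum in \eqref{energy} is taken over
$$
\X_\Gamma:=\{u\in\X\,:\,u=\varphi_l\mbox{ on }\Gamma_l,\ l=1,\dots,m\},
$$
which accounts for the work done by the batteries. Let $\Sigma$ be the set of configurations of $n$ distinct points outside the electrodes. When $m=0$ the energy is translation invariant, so we set
$$
\Sigma_*:=\Sigma\ \mbox{ if }m\ge1,\qquad \Sigma_*:=\{\x\in\Sigma\,:\,x_1+\dots+x_n=0\}\ \mbox{ if }m=0 .
$$

\begin{definition}\label{def:stable}
A configuration $\x\in\Sigma$ is a {\it stable equilibrium} if $\E(\mathbf y)>\E(\x)$ for all $\mathbf y\ne\x$ close to $\x$. If $m=0$, this is only required of those $\mathbf y$ that are not congruent to $\x$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $a_1,\dots,a_n\in\R$, with $n\ge1$ if $m\ge1$ and $n\ge2$ if $m=0$. Let $\ell$ be a linear function on $(\R^N)^n$. Then, for every nonempty open subset $\mathcal O$ of $\Sigma_*$ with compact closure in $\Sigma_*$,
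\begin{equation}\label{minprinciple}
\min_{\overline{\mathcal O}}\,(\E+\ell)=\min_{\partial\mathcal O}\,(\E+\ell).
\end{equation}
In particular, there is no stable equilibrium.
\end{theorem}

The term $\ell$ allows for constant external forces, such as gravity; in the language of \cite{HL}, the theorem says that $-\E$ is subaffine. We stress that no separation condition is imposed, and that we do not need to know whether the extremal of \eqref{energy} solves \eqref{P}. The theorem excludes every potential well. It does not address equilibria that are merely neutral, or the time-dependent field equations.

It is essential that all the charges are free to move. The next statement is a simple rigorous instance of the phenomenon found by Milgrom.

\begin{proposition}\label{trap}
Let $m=0$, and let $y_1,y_2,y_3$ be the vertices of an equilateral triangle inscribed in a unit circle centered at $0$. Fix a charge $+1$ at each point $\lambda y_k$, and denote by $\E_\lambda(y)$ the energy when a fourth charge $-3$ is at $\lambda y$. If $\lambda>0$ is small, then $\E_\lambda(0)<\min_{|y|=1/2}\E_\lambda(y)$.
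\end{proposition}

Theorem \ref{main} allows us to solve the global minimization problem for $\E$. By scaling and the explicit radial solution (see \cite[Section 3]{BCF}), a single charge $a$ in free space has energy $c_N|a|^{N/(N-1)}$, where
$$
c_N:=\frac{N-1}{N}\,\omega_{N-1}^{-\frac1{N-1}}\int_0^\infty\frac{ds}{\sqrt{1+s^{2(N-1)}}}
$$
and $\omega_{N-1}$ is the area of the unit sphere. We prove that the best the charges can do is to merge into groups, which then move infinitely far apart. This is an analogue of Teller's no-binding theorem in Thomas-Fermi theory \cite{Teller}.

\begin{theorem}\label{nobinding}
Let $m=0$ and $a_1,\dots,a_n\in\R$. Then
\begin{equation}\label{inf}
\inf_{\x\in(\R^N)^n}\E(\x)=c_N\min_{\mathcal P}\sum_{S\in\mathcal P}\Big|\sum_{k\in S}a_k\Big|^{\frac N{N-1}},
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$.
\end{theorem}

We also obtain the shape of the two-body potential, for charges of any magnitudes. For opposite signs, this is the potential that enters the Born-Infeld model of the hydrogen atom \cite{CK}.

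\begin{corollary}\label{twobody}
Let $m=0$, $n=2$, and write $\E(\x)=e(|x_1-x_2|)$. If $a_1a_2>0$, then $e$ is non-increasing. If $a_1a_2<0$, then $e$ is non-decreasing and concave.
\end{corollary}

The proof of Theorem \ref{main} rests on two results. The first concerns the problem in which the potentials $t_k=u(x_k)$ are prescribed instead of the charges. Let $F(t,\x)$ be the least value of $\S$ in this problem. Up to sign and renormalization, it is the area of the maximal hypersurface through the points $(t_k,x_k)\in\R^{1+N}$. We displace these points by letting the generators of the Lorentz group act on $n$ arbitrary vectors, and we add up the second variations, with a plus sign for the boosts and a minus sign for the rotations. The result is non-negative (Theorem \ref{casimir}). Summing second variations over a family of symmetries is a classical idea, see for instance \cite{LS}. Here the sum has terms of both signs, and it works because the boost terms can be computed exactly.

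The energy is the Legendre transform of $F$ with respect to $t$. This operation adds a convex term in $\x$, which is what makes Proposition \ref{trap} possible. The second result (Proposition \ref{algebra}) is purely algebraic, and shows that the inequality for $F$ still prevents the Hessian of the transform from being positive. It uses infinitely many displacements, which are the Taylor coefficients of a rational function of $N$ complex variables.

In Section \ref{Sec2} we recall the results we need and approximate $F$ by smooth functions. Section \ref{Sec3} contains the differential inequality for $F$, and Section \ref{Sec4} the algebraic step. The results stated above are proved in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

We use the following known facts. The first three items are in \cite[Lemma 2.1 and Proposition 2.3]{BDP}, and the last one is in \cite[Section 3]{BCF}.

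\begin{lemma}\label{known}
\begin{itemize}
\item[(i)] Every $u\in\X$ tends to zero at infinity.
\item[(ii)] If $(u_h)\subset\X$ and $\|\nabla u_h\|_2$ is bounded, then a subsequence converges to a function of $\X$, weakly in $\mathcal D^{1,2}(\R^N)$ and locally uniformly.
\item[(iii)] The supremum over $\X$ in \eqref{energy} is finite and attained.
\item[(iv)] There is $C=C(N)$ such that $\|u\|_\infty^N\le C\|\nabla u\|_2^2$ for all $u\in\X$.
\end{itemize}
\end{lemma}

\begin{theorem}[Theorem 3.6 of \cite{BS}]\label{BSthm}
Let $\Omega\subset\R^N$ be a bounded smooth domain, and let $\psi\in C^\infty(\overline\Omega)$ satisfy $\max|\nabla\psi|<1$. Then the problem
\begin{equation}\label{max}
\mathrm{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=0\quad\mbox{in }\Omega,\qquad u=\psi\quad\mbox{on }\partial\Omega
\end{equation}
has a solution $u\in C^{2,\alpha}(\overline\Omega)$, $\alpha\in(0,1)$, with $\max|\nabla u|<1$.
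\end{theorem}

By Schauder theory this solution belongs to $C^\infty(\overline\Omega)$, and by convexity it maximizes the area $\int_\Omega\sqrt{1-|\nabla u|^2}\,dx$ for its boundary values.

Since the functions of $\X$ are $1$-Lipschitz, we have
\begin{equation}\label{lip}
|\E(\x)-\E(\mathbf y)|\le\sum_{k=1}^n|a_k||x_k-y_k|.
\end{equation}
We write $P=(t,\x)$, with $t\in\R^n$, for the $n$-tuple of points $P_k=(t_k,x_k)\in\R^{1+N}$. On the open set
$$
\U:=\{P\,:\,|t_j-t_k|<|x_j-x_k|\mbox{ for }j\ne k,\ \ |t_k-\varphi_l|<\dist(x_k,\Gamma_l)\mbox{ for all }k,l\}
$$
we define
$$
F(P):=\inf\{\S(u)\,:\,u\in\X_\Gamma,\ u(x_k)=t_k\mbox{ for }k=1,\dots,n\}.
$$

\begin{remark}\label{psi}
Let $\mathcal V$ be open with compact closure in $\U$. There are $\theta<1$ and $r,R>0$ with the following property. For every $P\in\mathcal V$, the balls $B_{r}(x_k)$ and the $r$-neighborhoods of the $\Gamma_l$'s are disjoint subsets of $B_R$, and some $\psi_P\in C^\infty_{\mathrm c}(B_R)$ with $|\nabla\psi_P|\le\theta$ takes on them the values $t_k$ and $\varphi_l$, respectively. Indeed, prescribe these values on the $2r$-neighborhoods, and the value $0$ outside $B_{R-1}$. If $r$ is small and $R$ is large, the resulting function has Lipschitz constant at most some $\theta<1$ independent of $P$. It suffices to extend it with the same constant and to mollify. In the same way, $\X_\Gamma$ contains a function with Lipschitz constant less than one.
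\end{remark}

\begin{lemma}\label{legendre}
For every $\x\in\Sigma$ we have $\E(\x)=\sup\{a\cdot t-F(t,\x):(t,\x)\in\U\}$.
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. Let $u,\psi\in\X_\Gamma$, with $\|\nabla\psi\|_\infty<1$, and $u_s:=(1-s)u+s\psi$ for $s\in(0,1)$. Then $\|\nabla u_s\|_\infty<1$, so the points $(u_s(x_k),x_k)$ form an element of $\U$. Since $\S(u_s)\le(1-s)\S(u)+s\S(\psi)$, the other inequality follows as $s\to0$.
\end{proof}

We now thicken the charges and the electrodes. For small $\varepsilon>0$, let $\Gamma_l^\varepsilon$ be the closure of a smooth open set, containing $\Gamma_l$ and contained in its $\varepsilon$-neighborhood. Given $\mathcal V$ as in Remark \ref{psi}, $P\in\mathcal V$ and $\varepsilon<\min\{r,1/R\}$, we put
$$
\Omega_\varepsilon(\x):=B_{1/\varepsilon}\setminus\Big(\bigcup_k\overline{B_\varepsilon(x_k)}\cup\bigcup_l\Gamma_l^\varepsilon\Big).
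$$
Let $F_\varepsilon(P)$ be the minimum of $\S$ among the $u\in\X$ that equal $t_k$ on $B_\varepsilon(x_k)$, $\varphi_l$ on $\Gamma^\varepsilon_l$, and $0$ outside $B_{1/\varepsilon}$. On each component of $\Omega_\varepsilon(\x)$, the minimizer is the solution of \eqref{max} with $\psi=\psi_P$.

\begin{lemma}\label{approx}
The functions $F_\varepsilon$ are smooth and uniformly bounded in $\mathcal V$. Moreover, $F\le F_\varepsilon$ and $F_\varepsilon\to F$ pointwise in $\mathcal V$ as $\varepsilon\to0$. In particular, $F$ is locally bounded and upper semicontinuous in $\U$.
\end{lemma}

\begin{proof}
Clearly $0\le F\le F_\varepsilon\le\S(\psi_P)\le|B_R|$. To prove smoothness, we pull \eqref{max} back to a fixed domain, by diffeomorphisms that depend smoothly on $\x$ and translate the small balls. The linearized equation
\begin{equation}\label{lin}
\mathrm{div}\big(w\nabla\phi+w^3(\nabla u\cdot\nabla\phi)\nabla u\big)=0,\qquad w:=(1-|\nabla u|^2)^{-1/2},
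\end{equation}
is uniformly elliptic and has no zero-order term, so its Dirichlet problem is uniquely solvable. By the implicit function theorem, the pulled-back solution depends smoothly on $P$ in $C^{2,\alpha}$. Hence $F_\varepsilon$ is smooth.

It remains to show that $\limsup_{\varepsilon\to0} F_\varepsilon(P)\le\S(u)$ for every competitor $u$ for $F(P)$. Taking convex combinations with $\psi_P$, we may assume that $\|\nabla u\|_\infty<1$. Let $T_\lambda:\R\to\R$ be the Lipschitz function with $T_\lambda(0)=0$ whose derivative is $0$ in the $\lambda$-neighborhood of $\{0,t_1,\dots,t_n,\varphi_1,\dots,\varphi_m\}$ and $1$ elsewhere. Then $T_\lambda\circ u$ has compact support and $|\nabla(T_\lambda\circ u)|\le|\nabla u|$. It is constant near each $x_k$ and each $\Gamma_l$, and these constants differ by $O(\lambda)$ from the required ones. We correct them by adding $O(\lambda)$ multiples of fixed cut-off functions, each equal to $1$ near one of these sets and to $0$ near the others. For small $\lambda$ this gives $u_\lambda\in\X$, with $\S(u_\lambda)\le\S(u)+o(1)$ as $\lambda\to0$. Since $u_\lambda$ is a competitor for $F_\varepsilon(P)$ for all small $\varepsilon$, the proof is complete.
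\end{proof}

\section{The problem with prescribed potentials}\label{Sec3}

We endow $\R^{1+N}$ with its standard basis $e_0,\dots,e_N$ and with the product $\langle V,W\rangle:=-V^0W^0+\sum_{i=1}^NV^iW^i$. The boosts and the rotations are generated by
$$
K_iW:=W^ie_0+W^0e_i,\qquad J_{ij}W:=W^je_i-W^ie_j\qquad(1\le i,j\le N).
$$
These maps act on $W=(W_1,\dots,W_n)\in(\R^{1+N})^n$ one entry at a time. We also write such a vector as $W=(W^0,W')$, where $W'=(W^1,\dots,W^N)$ and each $W^\mu$ is in $\R^n$. To a quadratic form $q$ on $(\R^{1+N})^n$ we associate the quadratic form
\begin{equation}\label{Cas}
\Cas q(W):=\sum_{i=1}^Nq(K_iW)-\sum_{1\le i<j\le N}q(J_{ij}W).
\end{equation}
For fixed $W$, the map $f\mapsto\Cas(D^2f)(W)$ is a second-order differential operator with constant coefficients. The aim of this section is to prove the following result.

\begin{theorem}\label{casimir}
For every $W\in(\R^{1+N})^n$ we have $\Cas(D^2F)(W)\ge0$ in the sense of distributions in $\U$.
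\end{theorem}

Taking $W'=0$, we see in particular that $F$ is subharmonic in each $x_k$.

Let us fix $P\in\mathcal V$ and $\varepsilon$ as in Section \ref{Sec2}. We write $\Omega:=\Omega_\varepsilon(\x)$, and we let $u$ be the minimizer for $F_\varepsilon(P)$ and $M$ its graph over $\overline\Omega$, with the induced metric and volume $d\mu$. At a point of $M$, let $\nu$ be the future unit normal and $f_1,\dots,f_N$ an orthonormal tangent basis. For a linear map $Z$ from the tangent space to $\R^{1+N}$, we set
$$
b_{cd}:=\langle Zf_c,f_d\rangle,\qquad\eta_c:=\langle Zf_c,\nu\rangle,\qquad
\mathfrak q(Z):=|\eta|^2+\tr(b^2)-(\tr b)^2 .
$$
An {\it extension} of $V\in(\R^{1+N})^n$ is a map $\widetilde V\in C^\infty(\overline\Omega;\R^{1+N})$ that equals $V_k$ on $\partial B_\varepsilon(x_k)$, for each $k$, and vanishes on the rest of $\partial\Omega$. We regard it as a map on $M$.

\begin{lemma}\label{second}
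For every extension $\widetilde V$ of $V$,
\begin{equation}\label{secondvar}
D^2F_\varepsilon(P)(V)\le\int_M\mathfrak q(d\widetilde V)\,d\mu .
\end{equation}
Equality holds if the function $\widetilde V^0-\widetilde V'\cdot\nabla u$ solves \eqref{lin} in $\Omega$.
\end{lemma}

\begin{proof}
For small $s$, the map $\Psi_s:=\mathrm{id}+s\widetilde V'$ is a diffeomorphism from $\overline\Omega$ onto the closure of $\Omega_s:=\Omega_\varepsilon(\x+sV')$. Moving each point of $M$ by $s\widetilde V$, we obtain the graph $M_s$ of $\tilde u_s:=(u+s\widetilde V^0)\circ\Psi_s^{-1}$. This function satisfies $|\nabla\tilde u_s|<1$ and has the boundary values that correspond to $P+sV$. As $|\Omega_s|=|\Omega|$,
\begin{equation}\label{comp}
F_\varepsilon(P+sV)\le|\Omega|-\mathrm{Area}(M_s),
\end{equation}
with equality at $s=0$. Let $b$ and $\eta$ correspond to $Z=d\widetilde V$. In the basis $(f_c)$, the metric of $M_s$ is $I+s(b+b^T)+s^2(bb^T-\eta\otimes\eta)$. The square root of its determinant is
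$$
1+s\tr b-\frac{s^2}2\,\mathfrak q(d\widetilde V)+O(s^3).
$$
Therefore \eqref{secondvar} follows from \eqref{comp}.

Now let $u_s$ be the minimizer for $F_\varepsilon(P+sV)$. As in Lemma \ref{approx}, we have $u_s\circ\Psi_s=u+s\dot v+O(s^2)$ in $C^{2,\alpha}(\overline\Omega)$. Here $\dot v=\widetilde V^0$ on $\partial\Omega$, and $\dot v-\widetilde V'\cdot\nabla u=\partial_su_s|_{s=0}$ solves \eqref{lin}. If $\widetilde V^0-\widetilde V'\cdot\nabla u$ solves \eqref{lin} too, then $\dot v=\widetilde V^0$ by uniqueness. Hence $\tilde u_s-u_s=O(s^2)$ in $C^1(\overline{\Omega_s})$. This difference vanishes on $\partial\Omega_s$ and $u_s$ is a critical point of the area, so the two sides of \eqref{comp} differ by $O(s^4)$. This gives equality in \eqref{secondvar}.
\end{proof}

The form $\mathfrak q$ has no sign, but the combination corresponding to \eqref{Cas} is a sum of squares.

\begin{lemma}\label{squares}
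For every $Z$ as above,
$$
\sum_i\mathfrak q(K_iZ)-\sum_{i<j}\mathfrak q(J_{ij}Z)=\frac12|b-b^T|^2+(\tr b)^2 .
$$
\end{lemma}

\begin{proof}
Let a bivector act on $\R^{1+N}$ by $(e\wedge f)W:=\langle f,W\rangle e-\langle e,W\rangle f$. Then $K_i=e_0\wedge e_i$ and $J_{ij}=e_i\wedge e_j$, $i<j$, form an orthonormal basis of $\Lambda^2\R^{1+N}$, with squared norms $-1$ and $+1$, respectively. The left-hand side is thus minus the trace of the quadratic form $T\mapsto\mathfrak q(TZ)$ on $\Lambda^2\R^{1+N}$. So we may compute it with $\nu,f_1,\dots,f_N$ in place of $e_0,\dots,e_N$.

We have $Zf_c=-\eta_c\nu+\sum_db_{cd}f_d$, and then
$$
(\nu\wedge f_i)Zf_c=b_{ci}\nu-\eta_cf_i,\qquad (f_i\wedge f_j)Zf_c=b_{cj}f_i-b_{ci}f_j .
$$
The tangential part of the first map has rank at most one, so it does not contribute to $\mathfrak q$, and $\mathfrak q((\nu\wedge f_i)Z)=\sum_cb_{ci}^2$. The second map has no normal part, and
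$$
\mathfrak q((f_i\wedge f_j)Z)=(b_{ij}^2+b_{ji}^2-2b_{ii}b_{jj})-(b_{ij}-b_{ji})^2=2b_{ij}b_{ji}-2b_{ii}b_{jj}.
$$
Summing up, we get $|b|^2-\tr(b^2)+(\tr b)^2$, as claimed.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{casimir}]
We construct an extension $\widetilde W$ of $W$ as follows. The component $\widetilde W^0$ is any smooth function with the right boundary values. For $i=1,\dots,N$, let $\phi_i$ be the solution of \eqref{lin} that equals $W^i_k-W^0_k\,\partial_iu$ on $\partial B_\varepsilon(x_k)$, for each $k$, and vanishes on the rest of $\partial\Omega$. We put
$$
\widetilde W^i:=\phi_i+\widetilde W^0\,\partial_iu .
$$
Then $K_i\widetilde W=\widetilde W^ie_0+\widetilde W^0e_i$ is an extension of $K_iW$, and $\widetilde W^i-\widetilde W^0\partial_iu=\phi_i$. So \eqref{secondvar} is an equality for each of the $N$ boosts. For the extensions $J_{ij}\widetilde W$ of $J_{ij}W$ we only use the inequality. By Lemma \ref{squares},
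$$
\Cas(D^2F_\varepsilon(P))(W)\ge\int_M\Big[\sum_i\mathfrak q(K_i\,d\widetilde W)-\sum_{i<j}\mathfrak q(J_{ij}\,d\widetilde W)\Big]d\mu\ge0 .
$$
This holds for all $P\in\mathcal V$, and $F_\varepsilon\to F$ in $L^1(\mathcal V)$ by Lemma \ref{approx}. Since $\mathcal V$ is arbitrary, the conclusion follows.
\end{proof}

\section{From prescribed potentials to prescribed charges}\label{Sec4}

If $q$ is the Hessian of a function of $(t,\x)$ that is uniformly convex in $t$, then the Hessian in $\x$ of its Legendre transform with respect to $t$ is
\begin{equation}\label{H}
H(v):=-\min_{\xi\in\R^n}q(\xi,v),\qquad v\in(\R^n)^N .
\end{equation}
In this section we show that positivity of $\Cas q$ is not compatible with positivity of $H$.

\begin{proposition}\label{algebra}
Let $q$ be a quadratic form on $(\R^{1+N})^n$ such that $\Cas q(W)\ge\beta|W'|^2$ for all $W$ and some $\beta>0$. Then $\xi\mapsto q(\xi,0)$ is positive definite. Moreover, if the form $H$ in \eqref{H} is positive semidefinite, then $H=0$.
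\end{proposition}

\begin{proof}
We write $q(V)=\sum_{\mu,\mu'=0}^Nq^{\mu\mu'}(V^\mu,V^{\mu'})$, with bilinear forms on $\R^n$ such that $q^{\mu\mu'}(\xi,\zeta)=q^{\mu'\mu}(\zeta,\xi)$, and we put
$$
G:=q^{00},\qquad A:=\sum_{i=1}^Nq^{ii}.
$$
Expanding \eqref{Cas}, we find
\begin{equation}\label{expanded}
\Cas q(W)=A(W^0)+2\sum_iq^{0i}(W^i,W^0)+\sum_i(G-A)(W^i)+\sum_{i,j}q^{ij}(W^j,W^i).
\end{equation}
Note the order of the arguments in the last sum. When complex vectors occur, all forms are extended sesquilinearly, with conjugation in the first argument, and the first sum in \eqref{expanded} is replaced by its real part. There are four steps.\smallskip

{\it Step 1: Positivity on the complex light cone.} We claim that
\begin{equation}\label{cone}
q(\xi,z_1\xi,\dots,z_N\xi)>0\quad\mbox{for all }\xi\in\C^n\setminus\{0\}\mbox{ and }z\in\C^N\mbox{ with }|z|\le1 .
\end{equation}
Fix $\xi$ and consider the positive semidefinite Hermitian form on $\C^{1+N}$ given by $p(\zeta):=\Cas q(\zeta_0\xi,\dots,\zeta_N\xi)$. From \eqref{expanded} we get
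\begin{gather}
p(e_0)=A(\xi),\qquad\sum_ip(e_i)-p(e_0)=N(G-A)(\xi),\label{traces}\\
q(\xi,z_1\xi,\dots,z_N\xi)=p(1,\bar z)+(1-|z|^2)(G-A)(\xi).\label{qp}
\end{gather}
By \eqref{traces}, $NG(\xi)=\sum_ip(e_i)+(N-1)p(e_0)>0$. This is \eqref{cone} for $z=0$, and proves the first assertion. Next, for $|z|\le 1$,
\begin{equation}\label{aczel}
(1-|z|^2)\Big(p(e_0)-\sum_ip(e_i)\Big)\le p(1,\bar z).
\end{equation}
Indeed, by linearity it is enough to consider $p(\zeta)=|\gamma_0\zeta_0+\sum_i\gamma_i\zeta_i|^2$. We may assume $|\gamma_0|\ge|\gamma'|$, where $\gamma'=(\gamma_1,\dots,\gamma_N)$, and then
$$
(1-|z|^2)(|\gamma_0|^2-|\gamma'|^2)\le(|\gamma_0|-|\gamma'||z|)^2\le p(1,\bar z).
$$
By \eqref{traces}--\eqref{aczel}, the left-hand side of \eqref{cone} is at least $(1-\frac1N)p(1,\bar z)$, which is positive for $z\ne0$.\smallskip

{\it Step 2: Choice of the displacements.} From now on we assume $H\ge0$. Define real $n\times n$ matrices $L_i$ by $G(\zeta,L_i\xi)=q^{0i}(\zeta,\xi)$. Completing the square,
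\begin{equation}\label{square}
q(V)=G\Big(V^0+\sum_iL_iV^i\Big)-H(V').
\end{equation}
Put $L(z):=\sum_iz_iL_i$. If $|z|\le1$ and $(I+L(z))\xi=0$, then $q(\xi,z_1\xi,\dots,z_N\xi)\le0$ by \eqref{square}, and so $\xi=0$ by \eqref{cone}. Thus $I+L(z)$ is invertible on the closed unit ball of $\C^N$, and hence on a closed ball of some radius $\rho>1$. Cauchy's estimates for $\lambda\mapsto(I+\lambda L(z))^{-1}$ give
\begin{equation}\label{decay}
\|L(z)^h\|\le C\rho^{-h}\quad\mbox{for all }h\ge0\mbox{ and }|z|=1 .
\end{equation}
We fix $\xi\in\R^n$ and consider the homogeneous terms of $(I+L(z))^{-1}\xi$, that is,
$$
g_h(z):=(-L(z))^h\xi,\qquad h\ge0 .
$$
They are polynomials with coefficients in $\R^n$. For a bilinear form $B$ and vector-valued polynomials $f=\sum f_\alpha z^\alpha$, $g=\sum g_\alpha z^\alpha$, we use the Fischer product
$$
B[f,g]:=\sum_\alpha\alpha!\,B(f_\alpha,g_\alpha),\qquad B[f]:=B[f,f].
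$$
For $h\ge1$ we define two polynomials with values in $(\R^{1+N})^n$,
$$
V_{(h)}:=(g_h,z_1g_{h-1},\dots,z_Ng_{h-1}),\qquad W_{(h)}:=(h\,g_{h-1},\partial_1g_h,\dots,\partial_Ng_h).
$$
Since $g_h+L(z)g_{h-1}=0$, formula \eqref{square}, applied to each coefficient of $V_{(h)}$, gives
\begin{equation}\label{signs}
q[V_{(h)}]=-H[V_{(h)}']\le0,\qquad\mbox{while}\qquad\Cas q[W_{(h)}]\ge0 .
\end{equation}

{\it Step 3: A telescoping identity.} For the Fischer product, multiplication by $z_i$ is adjoint to $\partial_i$. Therefore
$$
B[z_if,z_jf]=\delta_{ij}B[f]+B[\partial_jf,\partial_if],\qquad\sum_iB[\partial_ig_h]=h\,B[g_h].
$$
Let us set
$$
M_h:=\sum_iq^{0i}[\partial_ig_h,g_{h-1}],\qquad T_h:=\sum_{i,j}q^{ij}[\partial_jg_h,\partial_ig_h],\qquad R_h:=hA[g_h]-T_h .
$$
By these rules and \eqref{expanded},
$$
\begin{aligned}
q[V_{(h)}]&=G[g_h]+2M_h+A[g_{h-1}]+T_{h-1},\\
\Cas q[W_{(h)}]&=h^2A[g_{h-1}]+2hM_h+h\,(G-A)[g_h]+T_h .
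\end{aligned}
$$
Hence $h\,q[V_{(h)}]-\Cas q[W_{(h)}]=R_h-hR_{h-1}$. We divide by $h!$ and add up. As $R_0=0$, we obtain for every $d\ge1$
\begin{equation}\label{telescope}
\sum_{h=1}^d\frac{q[V_{(h)}]}{(h-1)!}=\sum_{h=1}^d\frac{\Cas q[W_{(h)}]}{h!}+\frac{R_d}{d!}.
\end{equation}

{\it Step 4: Conclusion.} Let $\|\cdot\|$ be the Fischer norm associated with the Euclidean product of $\R^n$. Then $|R_d|\le Cd\|g_d\|^2$. Moreover, $\|g_d\|^2$ is $(N+d-1)!/(N-1)!$ times the mean of $|g_d|^2$ over the unit sphere of $\C^N$, see \cite[Propositions 1.4.8 and 1.4.9]{Rudin}. By \eqref{decay},
$$
\frac{|R_d|}{d!}\le Cd^N\rho^{-2d}\to0\quad\mbox{as }d\to\infty .
$$
From \eqref{signs} and \eqref{telescope} it follows that $H[V'_{(h)}]=0$ for every $h\ge1$. For $h=1$ we have $V'_{(1)}=(z_1\xi,\dots,z_N\xi)$, so $H$ vanishes on each vector $(0,\dots,\xi,\dots,0)$. As $\xi$ is arbitrary, these vectors span $(\R^n)^N$. Since $H\ge0$, we conclude that $H=0$.
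\end{proof}

\begin{remark}
The weights $1/(h-1)!$ in \eqref{telescope} are those of the M\"obius invariant Dirichlet space of the ball \cite{Zhu}. In that space constants have norm zero, and this is why the term $h=0$, which would have the wrong sign, does not appear.
\end{remark}

\section{The problem with prescribed charges}\label{Sec5}

We cannot apply Proposition \ref{algebra} to $F$ directly. We do not know that $F$ is smooth, and the supremum in Lemma \ref{legendre} need not be attained in $\U$, because of light segments. We deal with the first point by mollification, and with the second by a barrier that is compatible with Theorem \ref{casimir}.

\begin{lemma}\label{barrier}
Let $\sigma\in(0,1)$. On the set $\{(\tau,y)\in\R^{1+N}:|\tau|<|y|-\sigma\}$, the function
$$
\chi_\sigma(\tau,y):=-\log(|y|-\tau-\sigma)-\log(|y|+\tau-\sigma)+\frac{N^2}{\sigma^2}\,(N\tau^2+|y|^2)
$$
satisfies $\chi_\sigma\ge0$ and $\Cas(D^2\chi_\sigma)(W)\ge0$ for all $W\in\R^{1+N}$.
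\end{lemma}

\begin{proof}
Put $r:=|y|$. First, $\chi_\sigma\ge-\log r^2+r^2\ge0$. Next, for $n=1$ formula \eqref{expanded} reads
$$
\Cas(D^2\chi)(W)=D^2\chi(W)+(\partial_\tau^2\chi-\Delta_y\chi)\langle W,W\rangle .
$$
Let $W^r$ be the component of $W'$ along $y/r$, and $W^\perp$ the orthogonal part. For $\chi=-\log d$, with $d:=r\mp\tau-\sigma$, we find
$$
\begin{aligned}
\Cas(D^2\chi)(W)&=\frac{(W^r\mp W^0)^2}{d^2}+\frac{(N-1)\big((W^r)^2-(W^0)^2\big)+(N-2)|W^\perp|^2}{rd}\\
&\ge-\frac{(N-1)^2}{4r^2}(W^r\pm W^0)^2 .
\end{aligned}
$$
As $r>\sigma$, the two logarithms together contribute at least $-\frac{N^2}{2\sigma^2}|W|^2$. The quadratic term contributes $\frac{2N^2}{\sigma^2}(N(W^0)^2+|W'|^2)$, which is larger in absolute value.
\end{proof}

\begin{lemma}\label{smoothing}
Let $\mathcal K\subset\Sigma$ be compact and $\delta>0$. There is a smooth function $\E_*$, defined on an open set containing $\mathcal K$, such that
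\begin{itemize}
\item[(i)] $|\E_*-\E|\le3\delta$ on $\mathcal K$;
\item[(ii)] at every point where $D^2\E_*$ is positive semidefinite, it vanishes;
\item[(iii)] if $m=0$, then $\E_*$ is invariant under simultaneous translations of the $x_k$'s.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\sigma\in(0,1)$, choose a finite set $Y_l\subset\Gamma_l$ whose $\sigma/2$-neighborhood contains $\Gamma_l$. Consider the finite family of affine maps $Z_\iota:(\R^{1+N})^n\to\R^{1+N}$ given by
$$
P\mapsto P_j-P_k\quad(j<k),\qquad P\mapsto P_k-(\varphi_l,y)\quad(1\le k\le n,\ 1\le l\le m,\ y\in Y_l).
$$
Let $\U_\sigma$ be the open set where all the functions $\chi_\sigma\circ Z_\iota$ are defined. The closed ball of radius $\sigma/8$ about any point of $\U_\sigma$ lies in $\U$. So the convolution $F_\sigma$ of $F$ with an even non-negative mollifier supported in $B_{\sigma/8}$ is smooth in $\U_\sigma$. For $\beta>0$ we set
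$$
\Phi:=F_\sigma+\beta\Big(|t|^2+\sum_\iota\chi_\sigma\circ Z_\iota\Big)\quad\mbox{in }\U_\sigma .
$$
The linear parts of the $Z_\iota$'s commute with $K_i$ and $J_{ij}$, and $\Cas(D^2|t|^2)(W)=2|W'|^2$. By Theorem \ref{casimir} and Lemma \ref{barrier},
$$
\Cas(D^2\Phi)(W)\ge2\beta|W'|^2\quad\mbox{in }\U_\sigma .
$$
Thus Proposition \ref{algebra} applies to $q=D^2\Phi$ at every point of $\U_\sigma$. In particular, $D^2_t\Phi$ is positive definite.

For $\x$ in the projection of $\U_\sigma$, the set $\{t:(t,\x)\in\U_\sigma\}$ is open and convex. The function $a\cdot t-\Phi(t,\x)$ tends to $-\infty$ at its boundary and at infinity. Therefore
$$
\E_*(\x):=\max_t\,[a\cdot t-\Phi(t,\x)]
$$
is attained at a unique point, which depends smoothly on $\x$ by the implicit function theorem. The Hessian of $\E_*$ is the form \eqref{H}, with $q=D^2\Phi$ evaluated at that point. This proves (ii), and (iii) is clear from the construction.

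It remains to choose $\sigma$ and $\beta$. By \eqref{lip} and Lemmas \ref{legendre} and \ref{approx}, the set
$$
\mathcal G:=\{(t,\x)\in\U\,:\,a\cdot t-F(t,\x)>\E(\x)-\delta\}
$$
is open and projects onto $\Sigma$. Hence there is a compact set $\mathcal K'\subset\mathcal G$ whose projection contains $\mathcal K$. We take $\sigma$ so small that $\mathcal K'\subset\U_\sigma$, that the $\sigma$-neighborhood of $\mathcal K'$ lies in $\mathcal G$, and that $\sigma\sum_k|a_k|\le\delta$. Since the mollifier is even, $a\cdot t-F_\sigma$ is the mollification of $a\cdot t-F$. Using Lemma \ref{legendre} and \eqref{lip} again,
$$
a\cdot t-F_\sigma\le\E+\delta\quad\mbox{in }\U_\sigma,\qquad a\cdot t-F_\sigma\ge\E-2\delta\quad\mbox{on }\mathcal K'.
$$
Finally, $\Phi\ge F_\sigma$, and we take $\beta$ so small that $\Phi\le F_\sigma+\delta$ on $\mathcal K'$. This gives (i).
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{main}]
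Suppose that \eqref{minprinciple} fails. Let $\E_*$ be given by Lemma \ref{smoothing} with $\mathcal K=\overline{\mathcal O}$. If $\delta$ and $\gamma>0$ are small, the minimum of $\E_*+\ell-\gamma|\x|^2$ over $\overline{\mathcal O}$ is attained at a point of $\mathcal O$. At that point,
$$
D^2\E_*(v)\ge2\gamma|v|^2\quad\mbox{for all }v\mbox{ tangent to }\Sigma_* .
$$
If $m\ge1$, this contradicts Lemma \ref{smoothing}-(ii). If $m=0$, the tangent space of $\Sigma_*$ is non-trivial because $n\ge2$, and its orthogonal complement consists of the translations, which lie in the kernel of $D^2\E_*$. So $D^2\E_*$ is positive semidefinite and not zero, and we reach the same contradiction.

Now assume that $\x$ is a stable equilibrium. If $m\ge1$, then \eqref{minprinciple} with $\ell=0$ fails in a small ball about $\x$. If $m=0$, we may assume $\x\in\Sigma_*$, and \eqref{minprinciple} fails in a small tubular neighborhood, in $\Sigma_*$, of the compact orbit $O(N)\x$.
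\end{proof}

\begin{proof}[$\bullet$ Proof of Proposition \ref{trap}]
The function $f(y):=\sum_{k=1}^3|y-y_k|$ is strictly convex, since the $y_k$'s are not collinear, and $\nabla f(0)=0$. Hence $f(0)<\min_{|y|=1/2}f$. Let $|y|\le1/2$. As the functions of $\X$ are $1$-Lipschitz and $\S\ge0$, we have $\E_\lambda(y)\le\lambda f(y)$. Using $u(x):=\min\{|x-\lambda y|-2\lambda,0\}$ in \eqref{energy}, we get $\E_\lambda(y)\ge\lambda f(y)-|B_2|\lambda^N$. The conclusion follows for small $\lambda$.
\end{proof}

In the rest of the paper $m=0$. For $S\subset\{1,\dots,n\}$, we denote by $\E_S$ the energy of the charges with indices in $S$.

\begin{lemma}\label{clusters}
Let $\mathcal P$ be a partition of $\{1,\dots,n\}$, and let $(y^h_S)_h$, $S\in\mathcal P$, be sequences in $\R^N$ with $|y_S^h-y_{S'}^h|\to\infty$ for $S\ne S'$. If $x_k^h-y_S^h\to x_k$ for all $S\in\mathcal P$ and $k\in S$, then
$$
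\lim_{h\to\infty}\E(\x^h)=\sum_{S\in\mathcal P}\E_S\big((x_k)_{k\in S}\big).
$$
\end{lemma}

\begin{proof}
Replacing $u$ with $\mathrm{sign}(u)(|u|-\lambda)^+$ and letting $\lambda\to0$, we see that compactly supported functions suffice in \eqref{energy}. Choose such a function for each $S$, and translate it by $y_S^h$. For large $h$ the supports are disjoint, and the sum of these functions gives the lower bound.

For the upper bound, let $u_h$ attain $\E(\x^h)\ge0$. Then $\frac12\|\nabla u_h\|_2^2\le\S(u_h)\le\sum_k|a_k|\,\|u_h\|_\infty$, so $\|\nabla u_h\|_2$ is bounded by Lemma \ref{known}-(iv). Along a subsequence, $u_h(\cdot+y_S^h)\to u_S\in\X$ weakly and locally uniformly, for each $S$. By weak lower semicontinuity on the balls $B_R(y_S^h)$, which are eventually disjoint, and letting $R\to\infty$, we obtain $\liminf\S(u_h)\ge\sum_S\S(u_S)$. Hence
$$
\limsup_{h\to\infty}\E(\x^h)\le\sum_{S\in\mathcal P}\Big[\sum_{k\in S}a_ku_S(x_k)-\S(u_S)\Big]\le\sum_{S\in\mathcal P}\E_S\big((x_k)_{k\in S}\big)
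$$
along that subsequence. As this applies to any subsequence, the lemma is proved.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{nobinding}]
Let $\kappa$ be the right-hand side of \eqref{inf}. Placing all the charges of each block of $\mathcal P$ at one point, and separating these points, we get $\inf\E\le\kappa$ from Lemma \ref{clusters}. We prove that $\E\ge\kappa$ by induction on $n$, the case $n=1$ being trivial. Suppose that, for some $\delta>0$, the set
$$
\mathcal O:=\{\x\in(\R^N)^n\,:\,x_1+\dots+x_n=0,\ \E(\x)<\kappa-\delta\}
$$
is not empty. If two of the points coincide, we may merge their charges, and $\E\ge\kappa$ by the induction hypothesis. Thus $\overline{\mathcal O}\subset\Sigma_*$. An unbounded sequence in $\mathcal O$ would have a subsequence as in Lemma \ref{clusters}, with at least two blocks. By the induction hypothesis its energy would tend to a limit at least $\kappa$, which is impossible. So $\overline{\mathcal O}$ is a compact subset of $\Sigma_*$. But $\E=\kappa-\delta$ on $\partial\mathcal O$, in contradiction with Theorem \ref{main}.
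\end{proof}

\begin{proof}[$\bullet$ Proof of Corollary \ref{twobody}]
We parametrize $\Sigma_*$ by $y=x_1-x_2\ne0$. Theorem \ref{main}, applied to annuli, gives
\begin{equation}\label{quasi}
e(r_2)\ge\min\{e(r_1),e(r_3)\}\quad\mbox{for }0<r_1<r_2<r_3 .
\end{equation}
If $a_1,a_2>0$, then $a_1u(x_1)+a_2u(x_2)\le(a_1+a_2)\max\{u(x_1),u(x_2)\}$, so $e\le e(0)$. Letting $r_1\to0$ in \eqref{quasi}, we see that $e$ is non-increasing. The case $a_1,a_2<0$ follows by changing the sign of $u$.

Let $a_1a_2<0$. Splitting $u$ into its positive and negative parts, we see that $e$ is at most the sum of the energies of the two isolated charges. By Lemma \ref{clusters}, this sum is the limit of $e$ at infinity. Letting $r_3\to\infty$ in \eqref{quasi}, we find that $e$ is non-decreasing. If $e$ were not concave, there would be $r_0>0$, $s\in\R$ and $\gamma>0$ such that
$$
e(r)\ge e(r_0)+s(r-r_0)+\gamma(r-r_0)^2\quad\mbox{for }r\mbox{ near }r_0 .
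$$
Taking $r<r_0$, monotonicity forces $s>0$. The right-hand side, evaluated at $r=|y|$, then has a positive definite Hessian at any $y_0$ with $|y_0|=r_0$. Hence $e(|y|)$ minus a linear function has a strict local minimum at $y_0$, which contradicts Theorem \ref{main}.
\end{proof}

\end{document}
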